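\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\title{\bf Cyclic Homology of Strong Smash Product Algebras\\ by Rotation of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Hc}{\mathrm{HC}}
\newcommand{\Hp}{\mathrm{HP}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Z}{\mathbb{Z}}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\la{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
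Zhang and Hu attached a cylindrical module $A\natural B$ to every strong smash
product algebra $A\#_RB$, identified its diagonal with the cyclic module of the
algebra, and deduced two spectral sequences for cyclic homology. We give a short
proof of these results. The spaces $A\natural B(p,q)$ are homogeneous components
of one bigraded algebra with unique factorization, and the cyclic operators are
the rotations $xy\mapsto yx$. This replaces all the diagrammatic calculations.
A direct proof of the required Eilenberg--Zilber theorem is included.
\end{abstract}

{\small\noindent\textbf{Keywords}: Cyclic homology, smash product, cylindrical
module, unique factorization.}

\section*{Introduction}

The cyclic homology of an algebra built from two subalgebras can often be
computed one subalgebra at a time. For the crossed product by a group, B.L.
Feigin and B.L. Tsygan \cite{FT} obtained a spectral sequence of this kind.
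E. Getzler and J.D.S. Jones \cite{GJ} derived it from a cylindrical module, and
R. Akbarpour and M. Khalkhali \cite{AK} carried their method over to Hopf
algebras with invertible antipode.

These crossed products are smash products $A\#_RB$ in the sense of S. Caenepeel
et al.\ \cite{CIMZ}, with a bijective map $R:B\ot A\ra A\ot B$. J. Zhang and
N. Hu \cite{ZH} treated every bijective $R$. They proved that the spaces
$B^{\ot(p+1)}\ot A^{\ot(q+1)}$ form a cylindrical module $A\natural B$, that its
diagonal is the cyclic module of $A\#_RB$, and that its total mixed complex
computes the cyclic homology of $A\#_RB$ and yields two spectral sequences
\cite[Propositions 2.5, 2.6, Theorems 3.1, 4.7, 4.12]{ZH}. The main work in
their proof lies in the first two assertions, which take several sequences of
moves on braid-like diagrams and a double induction. Related complexes were later
constructed by G. Carboni et al.\ \cite{CGGV} for more general crossed products,
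and by A. Kaygun and S. S\"utl\"u \cite{KS} for Hochschild homology with
coefficients.

In this paper we reprove all of these assertions from one observation. Form words
in elements of $A$ and $B$, allowing neighbouring letters to be exchanged by $R$
but not multiplied. The words with $p+1$ letters from $B$ and $q+1$ from $A$ span
$A\natural B(p,q)$, and they factor uniquely in every prescribed bidegree. One can
therefore rotate them by any bidegree. Rotations add, so the two cyclic operators
commute. A full rotation is the identity, which is the cylindrical condition.
Rotation by $(1,1)$ is the cyclic operator of $A\#_RB$.

The algebra of words is a twisted tensor product of free algebras, as in
A. Borowiec and W. Marcinek \cite{BM}. Its factorization property is the linear
form of the one defining the higher rank graphs of A. Kumjian and D. Pask
\cite{KP} (see also \cite{FS}), and Lemma \ref{blocks} is the usual naturality of
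a distributive law \cite{Be}. For another use of distributive laws to produce
paracyclic objects, see G. B\"ohm and D. \c{S}tefan \cite{BS}. Our contribution is
to obtain $A\natural B$ and its diagonal by rotation in this algebra. The
Eilenberg--Zilber theorem for cylindrical modules, which \cite{ZH} quotes, is due
to Getzler and Jones. We prove it so that no part of the work is left to a
reference. The proof is a shortened form of that of M. Khalkhali and B. Rangipour
\cite{KR}, which builds on A. Bauval \cite{Ba}. The final filtration argument is
that of \cite{GJ,ZH}.

Section \ref{s1} introduces the algebra of words. Section \ref{s2} constructs
$A\natural B$ and identifies its diagonal. Section \ref{s3} compares the diagonal
with the total complex, and Section \ref{s4} derives the spectral sequences. The
two examples of Section \ref{s5} are not used in the proofs. They explain why we
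normalize chains and why we specify the mode of convergence, two points left
implicit in \cite{ZH}.

Throughout, $k$ is a field of any characteristic, and algebras are associative
and unital over $k$, with product $\m$ and unit map $\eta$. We order $\Z^2$
componentwise.

\section{\label{s1}Strong smash products and the algebra of words}

\begin{defi}
Let $A$ and $B$ be algebras, and let $R:B\ot A\ra A\ot B$, written
$R(b\ot a)=a^R\ot b^R$, be a linear bijection such that
\begin{equation}\label{axioms}
\begin{aligned}
R(\m\ot id)&=(id\ot\m)R_{12}R_{23},&\qquad R(1\ot a)&=a\ot1,\\
R(id\ot\m)&=(\m\ot id)R_{23}R_{12},& R(b\ot1)&=1\ot b.
\end{aligned}
\end{equation}
The \textit{strong smash product algebra} $P=A\#_RB$ is $A\ot B$ with the product
$(a\ot b)(a'\ot b')=aa'^R\ot b^Rb'$.
\end{defi}

The \textit{algebra of words} $U$ is the tensor algebra of the vector space
$A\oplus B$, with generators written $[a]$ and $[b]$, modulo the relations
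$$[b][a]=[a^R][b^R].$$
The products and units of $A$ and $B$ play no part in this definition. We grade
$U$ by $\deg[b]=(1,0)$ and $\deg[a]=(0,1)$. A \textit{shape} of degree $(p,q)$ is a
tensor product of $p$ copies of $B$ and $q$ copies of $A$ in some order.

\begin{lemma}\label{factor}
For each shape of degree $\alpha$, the product map from it to $U_\alpha$ is
bijective. Hence so is the product $U_\alpha\ot U_\beta\ra U_{\alpha+\beta}$, for
all $\alpha,\beta\geq0$.
\end{lemma}

\begin{proof}
The relations show that $A^{\ot q}\ot B^{\ot p}\ra U_{p,q}$ is onto. On
$z\in A^{\ot q}\ot B^{\ot p}$ let the generators act by
$$[a]z=a\ot z,\qquad [b]z=R_{q,q+1}\cdots R_{23}R_{12}(b\ot z).$$
Then $[b][a]z=[a^R][b^R]z$, so $U$ acts on
$\bigoplus_{p,q}A^{\ot q}\ot B^{\ot p}$. Acting on the empty tensor gives a left
inverse to the product map, which is thus bijective. Any other shape is reached
by exchanging neighbours through $R^{\pm1}$, and each exchange is a bijection
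compatible with the product maps. For the last assertion, concatenate two shapes.
\end{proof}

We identify $U_\alpha$ with each of its shapes. A \textit{block map} of an algebra
$C$ is a map $C^{\ot r}\ra C^{\ot s}$ which cuts a tensor into $s$ consecutive
blocks of prescribed lengths and multiplies out each block, an empty block giving
$1$. These are exactly the maps obtained from $id$, $\m$ and $\eta$ by tensor
product and composition. For block maps $\phi:B^{\ot p}\ra B^{\ot p'}$ and
$\psi:A^{\ot q}\ra A^{\ot q'}$, define
$$\langle\phi,\psi\rangle:U_{p,q}\ra U_{p',q'}$$
to be $\phi\ot\psi$ in the shape $B^{\ot p}\ot A^{\ot q}$.

\begin{lemma}\label{blocks}
For $x$ in the domain of $\langle\phi,\psi\rangle$ and $y$ in that of
$\langle\phi',\psi'\rangle$,
$$\langle\phi\ot\phi',\psi\ot\psi'\rangle(xy)
=\langle\phi,\psi\rangle(x)\;\langle\phi',\psi'\rangle(y).$$
\end{lemma}

\begin{proof}
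Let $\Theta:B^{\ot p}\ot A^{\ot q}\ra A^{\ot q}\ot B^{\ot p}$ be the change of
shape. We claim that
\begin{equation}\label{natural}
\Theta(\phi\ot\psi)=(\psi\ot\phi)\Theta .
\end{equation}
This identity is stable under composition. So we may assume that one of
$\phi,\psi$ is the identity and the other is $id\ot\m\ot id$ or
$id\ot\eta\ot id$. Compute $\Theta$ by carrying the letters on which the identity
acts across the others, one at a time. Each of them passes the position of $\m$
or $\eta$ by one of the four axioms \eqref{axioms}, and passes the remaining
positions in the same way on both sides. This proves \eqref{natural}.

Now write $x$ and $y$ with their $B$-letters first. To put $xy$ in that shape,
one applies $\Theta^{-1}$ to the $A$-letters of $x$ and the $B$-letters of $y$.
By \eqref{natural}, this commutes with the block maps.
\end{proof}

\section{\label{s2}Rotations and the cylindrical module}

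\noindent\textbf{2.1}\quad The paracyclic category $\Lambda_\infty$ has objects
$[p]$, $p\geq0$. A morphism $[m]\ra[p]$ is a nondecreasing map $f:\Z\ra\Z$ with
$f(i+m+1)=f(i)+p+1$. A \textit{paracyclic module} $M$ is a contravariant functor
from $\Lambda_\infty$ to vector spaces \cite{FT,GJ}. We denote $f^*:M_p\ra M_m$ by
the list $(f(0),\ldots,f(m))$. All these operators are generated by
$$d_i=(0,\ldots,\widehat{i},\ldots,p),\quad s_i=(0,\ldots,i,i,\ldots,p),\quad
t=(-1,0,\ldots,p-1)$$
and $t^{-1}$, which satisfy the usual paracyclic relations, including
$d_p=d_0t$. The operator $\rT=t^{p+1}$ commutes with all of them, and $M$ is
\textit{cyclic} if $\rT=1$.

A \textit{cylindrical module} $X$ is a contravariant functor on
$\Lambda_\infty\times\Lambda_\infty$ such that $\rT\bar\rT=1$, where bars refer to
the second index. Its \textit{diagonal} $\Delta_nX=X_{n,n}$ is a cyclic module.

\medskip
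\noindent\textbf{2.2}\quad Put $\omega=(p+1,q+1)$ and
$$A\natural B(p,q)=U_\omega=B^{\ot(p+1)}\ot A^{\ot(q+1)}.$$
For $0\leq\alpha\leq\omega$, Lemma \ref{factor} allows us to define a bijection
of $U_\omega$ by
$$\la_\alpha(xy)=yx\qquad(x\in U_\alpha,\ y\in U_{\omega-\alpha}).$$
Following $xyz\mapsto yzx\mapsto zxy$, we see that
$\la_\beta\la_\alpha=\la_{\alpha+\beta}$ whenever $\alpha+\beta\leq\omega$. As
$\omega\geq(1,1)$, the rotations $\la_{(1,0)}$ and $\la_{(0,1)}$ commute. Thus
\begin{equation}\label{action}
\la\ \text{extends to an action of $\Z^2$ on $U_\omega$, and}\ \la_\omega=id.
\end{equation}

Set $t=\la_{(-1,0)}$ and $\bar t=\la_{(0,-1)}$, so that $t(x[b])=[b]x$ and
$\bar t(x[a])=[a]x$. On a tensor $(b_0,\ldots,b_p\,|\,a_0,\ldots,a_q)$, the map
$t$ carries $b_p$ across the $a$'s by $R$ and puts the result in front. The map
$\bar t$ puts $a_q$ in front and carries it across the $b$'s by $R^{-1}$. Let
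$d_i$ multiply $b_i$ and $b_{i+1}$ for $i<p$, let $d_p=d_0t$, and let $s_i$ insert
$1$ after $b_i$. Define $\bar d_j$ and $\bar s_j$ likewise on the $a$'s. These are
exactly the operators of \cite[(7), (8)]{ZH}.

\begin{theorem}\label{cyl}
With these operators, $A\natural B$ is a cylindrical module.
\end{theorem}

\begin{proof}
Let $\xi=(f,g):([m],[n])\ra([p],[q])$ be a morphism, viewed as a map
$\Z^2\ra\Z^2$. For $v=(i,j)\in\Z^2$, let
$\mu_{\xi,v}=\langle\phi,\psi\rangle:U_{p+1,q+1}\ra U_{m+1,n+1}$, where the block
lengths of $\phi$ are the successive differences of $f(i),\ldots,f(i+m+1)$ and
those of $\psi$ are the successive differences of $g(j),\ldots,g(j+n+1)$. With
$e=(1,1)$, put
\begin{equation}\label{functor}
\xi^*=\la_{v+e}^{-1}\;\mu_{\xi,v}\;\la_{\xi(v)+e}.
\end{equation}

This does not depend on $v$. Indeed, let $\alpha$ be $(1,0)$ or $(0,1)$, and let
$\beta=\xi(v+\alpha)-\xi(v)$. Replacing $v$ by $v+\alpha$ moves the first block
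of $\phi$ or of $\psi$ to the end. So for $x\in U_\beta$ and
$y\in U_{\omega-\beta}$, Lemma \ref{blocks} gives $\mu_{\xi,v}(xy)=x'y'$ and
$\mu_{\xi,v+\alpha}(yx)=y'x'$ with $x'\in U_\alpha$. That is,
$\la_\alpha\mu_{\xi,v}=\mu_{\xi,v+\alpha}\la_\beta$, as required.

Given a composite $\xi\zeta$, compute $\zeta^*$ at $v$ and $\xi^*$ at $\zeta(v)$.
The two middle rotations in $\zeta^*\xi^*$ cancel, and
$\mu_{\zeta,v}\,\mu_{\xi,\zeta(v)}=\mu_{\xi\zeta,v}$ because $A$ and $B$ are
associative and unital. Hence $\zeta^*\xi^*=(\xi\zeta)^*$. Clearly $id^*=id$, so
we have a functor.

Finally take $v=-e$ in \eqref{functor}. The degeneracies and all faces but the
last fix $v$, so they act by the stated block maps. For the two cyclic generators
$\mu_{\xi,v}=id$, so they act by $t$ and $\bar t$. By \eqref{action},
$\rT\bar\rT=\la_{-\omega}=id$.
\end{proof}

\begin{theorem}\label{diag}
The diagonal $\Delta_\bullet(A\natural B)$ is isomorphic to the cyclic module
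$C_\bullet(A\#_RB)$.
\end{theorem}

\begin{proof}
Identify $P$ with $U_{1,1}$ by $a\ot b\mapsto[a][b]$. By Lemma \ref{factor}, the
product of $U$ identifies $C_n(P)=P^{\ot(n+1)}$ with $U_{n+1,n+1}$. The operator
$t\bar t=\la_{-e}$ becomes
$(x_0,\ldots,x_n)\mapsto(x_n,x_0,\ldots,x_{n-1})$. By \eqref{natural},
$\langle\eta,\eta\rangle$ is the unit of $P$, and
$$\langle\m,\m\rangle\big([a][b][a'][b']\big)
=\langle\m,\m\rangle\big([a][a'^R][b^R][b']\big)=[aa'^R][b^Rb']$$
is its product. So by Lemma \ref{blocks}, $d_i\bar d_i$ multiplies $x_i$ and
$x_{i+1}$ for $i<n$, and $s_i\bar s_i$ inserts $1$ after $x_i$. These operators
generate the cyclic structure.
\end{proof}

\section{\label{s3}The Eilenberg--Zilber theorem for cylindrical modules}

\noindent\textbf{3.1}\quad For a paracyclic module $M$, let $NM$ be its quotient
by the images of the degeneracies. An operator whose list has two equal
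consecutive entries takes values in these images. On $NM_p$ put
\begin{equation}\label{B}
\rb=\sum_{i=0}^p(-1)^id_i,\qquad
\rB=\sum_{i=0}^p(-1)^{ip}\,(-1-i,\,-i,\,\ldots,\,p-i).
\end{equation}
Thus $\rB$ is the normalized Connes operator. We use the standard identities
\cite{GJ}
\begin{equation}\label{para}
\rb^2=\rB^2=0,\qquad \rb\rB+\rB\rb=1-\rT.
\end{equation}
For a cylindrical module $X$, let $NX$ be normalized in both indices, and give
$\Tot_nX=\bigoplus_{p+q=n}NX_{p,q}$ the operators
$$\mathbf b=\rb+(-1)^p\,\bar\rb,\qquad \mathbf B=\rB+(-1)^p\,\rT\bar\rB.$$
The signs cancel all cross terms. Hence $\mathbf b^2=\mathbf B^2=0$ and
$\mathbf{bB}+\mathbf{Bb}=(1-\rT)+\rT(1-\bar\rT)=0$, that is, $\Tot\,X$ is a
\textit{mixed complex}.

Let $u$ have degree $-2$. A \textit{morphism} of mixed complexes is a series
$\sum_{i\geq0}u^if_i:M[[u]]\ra M'[[u]]$ of degree zero commuting with
$\rb+u\rB$. It is a \textit{quasi-isomorphism} if $f_0$ is one. For a graded
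$k[u]$-module $W$, put $M\boxtimes W=M[[u]]\ot_{k[u]}W$, and let $\Hc_*(M;W)$ be
its homology for $\rb+u\rB$. The modules $W=k$, $k[u,u^{-1}]/uk[u]$, $k[u]$ and
$k[u,u^{-1}]$ give Hochschild, cyclic, negative cyclic and periodic cyclic
homology.

\begin{lemma}\label{coeff}
A quasi-isomorphism of mixed complexes has a homotopy inverse over $k[[u]]$.
Hence it induces an isomorphism on $\Hc_*(-;W)$ for every $W$.
\end{lemma}

\begin{proof}
Its cone has a differential $\partial=\partial_0+u\partial_1+\cdots$ with
$\partial_0$ acyclic. Choose a contraction $c$ for $\partial_0$. Then
$\partial c+c\partial=1+u(\cdots)$ is a chain map which is both invertible and
null-homotopic. So the cone is contractible.
\end{proof}

In particular, the normalized and unnormalized mixed complexes of a cyclic module
admit quasi-isomorphisms in both directions, and we may use either.

\medskip
\noindent\textbf{3.2}\quad A morphism $([n],[n])\ra([p],[q])$ is a list of points
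$v_0\leq\cdots\leq v_n\leq v_0+\omega$ in $\Z^2$, where $\omega=(p+1,q+1)$. We view
it as a path. Name three steps $H=(1,0)$, $V=(0,1)$ and $D=(1,1)$.

On $X_{p,q}$, the \textit{shuffle map} $\nabla$ is the sum of the paths $\pi$ from
$(0,0)$ to $(p,q)$ with steps $H$ and $V$. The sign of $\pi$ is $(-1)^r$, where
$r$ counts the pairs in which a $V$ precedes an $H$. On $X_{n,n}$, the
\textit{Alexander--Whitney map} is
$\AW=\sum_{j=0}^n\big((0,\ldots,j),(j,\ldots,n)\big)$. The classical
Eilenberg--Zilber theorem \cite{EM,DP} says that, for any bisimplicial module,
these are mutually inverse homotopy equivalences between $(\Tot\,X,\mathbf b)$ and
$(N\Delta X,\rb)$, and that
\begin{equation}\label{EZ}
1-\nabla\,\AW=\rb h+h\rb,
\end{equation}
where $h$ is induced by integer combinations of bisimplicial operators. We write
$\rb$ and $\rB_\Delta$ for the operators \eqref{B} of the cyclic module $\Delta X$.

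\begin{lemma}[\cite{Ba,KR}]\label{ABS}
$\AW\,\rB_\Delta\nabla=\mathbf B$.
\end{lemma}

\begin{proof}
Let $n=p+q$, and extend a path $\pi=(v_0,\ldots,v_n)$ of $\nabla$ by
$v_{i-n-1}=v_i-\omega$. The step from $v_{-1}=(-1,-1)$ to $v_0=(0,0)$ is $D$.
Write $\pi=\pi'\pi''$, where $\pi''$ has $l$ steps. The $l$-th term of
$\rB_\Delta$ turns $\pi$ into the path $(v_{-1-l},\ldots,v_{n-l})$, whose steps are
$\pi''D\pi'$, and multiplies its sign by $(-1)^{ln}$. So every word with $p$
letters $H$, $q$ letters $V$ and one $D$ occurs once in $\rB_\Delta\nabla$.

The $j$-th term of $\AW$ takes the first coordinates along the first $j$ steps
and the second coordinates along the rest. The result is degenerate if there is
a $V$ among the former or an $H$ among the latter. Two families remain.

(i) $j=p+1$, and the word is $H^iDH^{p-i}V^q$ with $0\leq i\leq p$. Here
$\pi=H^{p-i}V^qH^i$ and $l=i$, so the sign is $(-1)^{qi+in}=(-1)^{ip}$. The
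operator is $\big((-1-i,\ldots,p-i),(0,\ldots,q)\big)$. These terms sum to $\rB$.

(ii) $j=p$, and the word is $H^pV^iDV^{q-i}$ with $0\leq i\leq q$. Here
$\pi=V^{q-i}H^pV^i$ and $l=p+i$, so the sign is
$(-1)^{p(q-i)+(p+i)n}=(-1)^{p+iq}$. The operator is
$\big((-1-p,\ldots,-1),(-1-i,\ldots,q-i)\big)$. These terms sum to
$(-1)^p\rT\bar\rB$.
\end{proof}

\begin{theorem}[\cite{GJ}]\label{cylEZ}
For every cylindrical module $X$, the map $\nabla-u\,h\rB_\Delta\nabla$ is a
quasi-isomorphism of mixed complexes $\Tot\,X\ra N\Delta X$.
\end{theorem}

\begin{proof}
Put $\sigma=h\rB_\Delta\nabla$. Since $\nabla$ is a quasi-isomorphism, it suffices
to check
$$\rb\sigma-\sigma\mathbf b=\rB_\Delta\nabla-\nabla\mathbf B,\qquad
\rB_\Delta\sigma=\sigma\mathbf B.$$
As $\rB_\Delta\nabla\mathbf b=-\rb\rB_\Delta\nabla$, the left side of the first
equation is $(\rb h+h\rb)\rB_\Delta\nabla$. This equals the right side by
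\eqref{EZ} and Lemma \ref{ABS}. On $X_{p,q}$, both sides of the second equation
are combinations of paths with $p+q+3$ steps, lying between $v_0$ and
$v_0+\omega$. Such a path has at most $p+q+2$ nonzero steps, so it is degenerate.
Both sides therefore vanish.
\end{proof}

Together with Theorems \ref{cyl} and \ref{diag} and Lemma \ref{coeff}, this gives
the following.

\begin{theorem}\label{main}
There is a quasi-isomorphism of mixed complexes
$\Tot(A\natural B)\ra C_\bullet(A\#_RB)$. For every graded $k[u]$-module $W$,
$$\Hc_*(A\#_RB;W)\cong\Hc_*(\Tot(A\natural B);W).$$
\end{theorem}

\section{\label{s4}The spectral sequences of a strong smash product algebra}

In the notation of \cite{ZH}, let $C_p({}_A^{\natural}B)=U_{p+1,1}$ and
$C_q(A_B^{\natural})=U_{1,q+1}$. For $x$ in the first space and $y$ in the second,
put
\begin{align*}
a.x&=\langle id,\m\rangle([a]x),& x.a&=\langle id,\m\rangle(x[a]),\\
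b.y&=\langle\m,id\rangle([b]y),& y.b&=\langle\m,id\rangle(y[b]).
\end{align*}
By Lemma \ref{blocks}, the bimodule axioms reduce to the algebra axioms of $A$
and $B$. For instance, $(a.x).a'$ and $a.(x.a')$ both arise by multiplying out the
three $A$-letters of $[a]x[a']$. These are the bimodules of \cite{ZH}.

\begin{prop}\label{hoch}
The $\bar\rb$-homology and the $\rb$-homology of $A\natural B$ are the Hochschild
homologies $\Ho_q(A,C_\bullet({}_A^{\natural}B))$ and
$\Ho_p(B,C_\bullet(A_B^{\natural}))$, respectively. With the remaining operators,
both are cyclic modules.
\end{prop}

\begin{proof}
By Lemma \ref{factor}, the products $x[a_1]\cdots[a_q]$ identify
$A\natural B(p,q)$ with $C_p({}_A^{\natural}B)\ot A^{\ot q}$. By Lemma
\ref{blocks}, $\bar d_0$ forms $x.a_1$, the face $\bar d_j$ forms $a_ja_{j+1}$ for
$0<j<q$, and $\bar d_q=\bar d_0\bar t$ forms $a_q.x$. So $\bar\rb$ is the
Hochschild boundary. The unbarred operators make its homology a paracyclic
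module. On this homology $\bar\rT=1$ by \eqref{para}, and hence $\rT=1$. For the
$\rb$-homology, use the products $y[b_1]\cdots[b_p]$ in the same way.
\end{proof}

\begin{theorem}\label{ss}
For every graded $k[u]$-module $W$, the filtrations of
$\Tot(A\natural B)\boxtimes W$ by rows and by columns give spectral sequences
\begin{align*}
E^2_{p,q}&=\Hc_p\big(\Ho_q(A,C_\bullet({}_A^{\natural}B));W\big)
\ \Rightarrow\ \Hc_{p+q}(A\#_RB;W),\\
\widetilde E^2_{q,p}&=\Hc_q\big(\Ho_p(B,C_\bullet(A_B^{\natural}));W\big)
\ \Rightarrow\ \Hc_{p+q}(A\#_RB;W).
\end{align*}
They converge strongly if $W$ is bounded below, as for Hochschild and cyclic
homology. They converge conditionally if $W$ is finitely generated or is
$k[u,u^{-1}]$, as for negative and periodic cyclic homology. For arbitrary $W$,
they are the direct limits of the spectral sequences of its finitely generated
graded submodules.
\end{theorem}

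\begin{proof}
Let $X=A\natural B$ and $K=\Tot\,X\boxtimes W$. By Theorem \ref{main}, the
homology of $K$ is $\Hc_*(A\#_RB;W)$. Let $F_pK_n$ be the part of $K_n$ coming
from $\bigoplus_{j\geq n-p}NX_{\bullet,j}$. The differential is the sum of
$$\pm\bar\rb,\qquad \rb+u\rB,\qquad \pm u\rT\bar\rB,$$
which lower $p$ by $0$, $1$ and $2$. Thus
$E^0_{p,q}=(NX_{\bullet,q}\boxtimes W)_p$ and $d^0=\pm\bar\rb$.

Normalization in the first index commutes with $\bar\rb$-homology, since it is a
natural direct summand. So does the additive functor $-\boxtimes W$, since a
complex of graded vector spaces is the direct sum of its homology and a
contractible complex. By Proposition \ref{hoch},
$$E^1_{\bullet,q}=N\Ho_q(A,C_\bullet({}_A^{\natural}B))\boxtimes W,\qquad
d^1=\rb+u\rB,$$
which gives $E^2$. Filtering by the other index, we get $\tilde d^0=\rb$ and
$\tilde d^1=(-1)^p(\bar\rb+u\rT\bar\rB)$. Since $\rT=1$ on $\rb$-homology, this
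gives $\widetilde E^2$.

We treat convergence for $E$, the case of $\widetilde E$ being identical. We have
$F_nK_n=K_n$. If $W$ vanishes below degree $w$, then $F_{w-1}K_n=0$, so the
filtration is finite in each degree. If $W$ is $k[u,u^{-1}]$, or a finite sum of
shifts of $k[u]$ and its quotients, then
$K_n=\prod_j(NX_{\bullet,j}\boxtimes W)_{n-j}$. The filtration is then exhaustive,
separated and complete, which gives conditional convergence \cite[\S9]{Bo}. The
last assertion holds because tensor products and homology commute with direct
limits.
\end{proof}

The mode of convergence is not specified in \cite{ZH}. Example \ref{lim1} shows
that strong convergence cannot be asserted for all $W$. The separable case,
however, holds without restriction.

\begin{coro}
If $A$ is separable, then for every $W$,
$$\Hc_*(A\#_RB;W)\cong\Hc_*\big(\Ho_0(A,C_\bullet({}_A^{\natural}B));W\big).$$
If $B$ is separable, the same holds with $\Ho_0(B,C_\bullet(A_B^{\natural}))$.
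\end{coro}

\begin{proof}
The projection of $\Tot(A\natural B)$ onto $N\Ho_0$ is a morphism of mixed
complexes. It is a quasi-isomorphism because the higher Hochschild homology
vanishes. Apply Lemma \ref{coeff} and Theorem \ref{main}.
\end{proof}

\section{\label{s5}Examples}

\begin{example}
Let a group $G$ act on $A$, and take $B=k[G]$ with $R(g\ot a)=ga\ot g$. The
relation in $U$ is $[g][a]=[ga][g]$, so
\begin{align*}
t(g_0,\ldots,g_p\,|\,a_0,\ldots,a_q)
&=(g_p,g_0,\ldots,g_{p-1}\,|\,g_pa_0,\ldots,g_pa_q),\\
\bar t(g_0,\ldots,g_p\,|\,a_0,\ldots,a_q)
&=(g_0,\ldots,g_p\,|\,(g_0\cdots g_p)^{-1}a_q,a_0,\ldots,a_{q-1}).
\end{align*}
This is the cylindrical module of \cite{GJ}. The unnormalized Connes operator,
as written in \cite[(6)]{ZH}, satisfies
$$\rB^2(g\,|\,a)=(1,1,g\,|\,a-ga)-(g,1,1\,|\,ga-g^2a).$$
This is nonzero when $ga\neq a$. So the total mixed complex must be formed from
normalized chains, as in Section \ref{s3}.
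\end{example}

\begin{example}\label{lim1}
Let $k$ have characteristic zero, and take $B=k$ and $W=k[u,u^{-1}]$. Then
$\Tot(A\natural B)=NC_\bullet(A)$, and $F_{-2m}K=u^mNC_\bullet(A)[[u]]$. Hence
\cite[\S5.1]{L}
$$\bigcap_pF_p\Hp_1(A)=\ker\big(\Hp_1(A)\ra\varprojlim\Hc_{2m+1}(A)\big)
\cong{\varprojlim}^1\,\Hc_{2m}(A).$$
We show that this can be nonzero, in which case $E$ does not converge strongly.

Let $G_r$ be the central extension of $\Z^{2r}$ by $\langle z_r\rangle\cong\Z$
with the standard symplectic class $e_r$. Let $G$ be the free product of all the
$G_r$, $r\geq1$, and let $A=k[G]$. By D. Burghelea's theorem \cite{Bu}, the
conjugacy class of an element $z$ of infinite order, with centralizer $Z$,
contributes the direct summand $\Ho_*(Z/\langle z\rangle;k)$ to $\Hc_*(k[G])$. On
it the periodicity map $S$ is, up to sign, the cap product with the extension
class. For $z_r$ the summand is $\Ho_*(\Z^{2r};k)$, and
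$S^m:\Ho_{2m}\ra\Ho_0=k$ is onto exactly when $e_r^m\neq0$, that is, when
$m\leq r$. So the tower $\Hc_{2m}(A)$ maps onto the tower $\bigoplus_{r\geq m}k$,
whose ${\varprojlim}^1$ is $\prod_rk/\bigoplus_rk\neq0$. Since ${\varprojlim}^1$
preserves surjections, ${\varprojlim}^1\,\Hc_{2m}(A)\neq0$.
\end{example}

\end{document}
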